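\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem*{LZ}{Theorem (Liu--Zhu)}
\newtheorem*{main}{Theorem A}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\xr}{\xrightarrow}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{A short proof of the Liu--Zhu theorem\\ on triangulated quotient categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Zhu proved that a mutation pair in a right triangulated category gives,
under suitable hypotheses, a right triangulated or triangulated quotient category.
We give a short proof of their full theorem from the axioms. The existence of cones,
the rotation axiom and the octahedral axiom all come from one lemma, which says that
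octahedra descend to the quotient.
\end{abstract}

\section{Introduction}

\subsection*{The theorem}

Let $\C$ be an additive category with an additive endofunctor $T$. We write
$(f,g,h)$ for a sequence $A\xr{f}B\xr{g}C\xr{h}TA$. The category is \emph{right
triangulated} \cite{ABM,LZ} if it has a class of such sequences, called
\emph{triangles}, satisfying the following axioms.
\begin{description}
\item[TR0.] The class is closed under isomorphisms.
\item[TR1.] $0\to A\xr{1}A\to0$ is a triangle for every $A$.
\item[TR2.] Every morphism $f$ begins a triangle. Its third object is a
\emph{cone} of $f$.
\item[TR3.] If $(f,g,h)$ is a triangle, so is its rotation $(g,h,-Tf)$.
\item[TR4.] Given triangles $(f,g,h)$, $(f',g',h')$ and morphisms $a,b$ with
$bf=f'a$, there is $c$ with $cg=g'b$ and $h'c=Ta\circ h$.
\item[TR5.] Given triangles $(u,u',u'')$, $(v,v',v'')$, $(w,w',w'')$ with $w=vu$,
there is a triangle $(l,\,m,\,Tu'\circ v'')$ such that
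\begin{equation}\label{oct}
lu'=w'v,\qquad mw'=v',\qquad w''l=u'',\qquad v''m=Tu\circ w''.
\end{equation}
\end{description}
It is \emph{triangulated} if moreover $T$ is an equivalence.

Throughout, $\C$ is right triangulated and $\D\subseteq\Z$ are full additive
subcategories closed under isomorphisms. The category $\Z/\D$ is $\Z$ modulo the
morphisms that factor through an object of $\D$, and $\bar f$ is the class of $f$.
We call $\Z$ \emph{extension-closed} if $A,C\in\Z$ implies $B\in\Z$ in every
triangle $A\to B\to C\to TA$. A morphism $f\colon A\to B$ is \emph{$\D$-monic} if
every morphism from $A$ to an object of $\D$ factors through $f$. It is a
\emph{left $\D$-approximation} if also $B\in\D$. Right approximations are dual.

A \emph{mutation triangle} is a triangle $X\to D\to Y\to TX$ whose first map is a
left $\D$-approximation and whose second map is a right $\D$-approximation.
The class $\mu(\Z;\D)$ consists of the objects of $\D$ and all such $X$ with
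$Y\in\Z$. The class $\mu^{-1}(\Z;\D)$ consists of the objects of $\D$ and all such
$Y$ with $X\in\Z$. If both classes equal $\Z$, then $(\Z,\Z)$ is a
\emph{$\D$-mutation pair}. The following is \cite[Theorems 3.9 and 3.11]{LZ}.

\begin{LZ}
Suppose that $\Z$ is extension-closed, that $\Z=\mu(\Z;\D)$, and that:
\begin{itemize}
\item[\rm(R)] $(f,g,h)$ is a triangle whenever $(g,h,-Tf)$ is a triangle;
\item[\rm(F)] for $n>0$, every morphism $TX\to TY$ that factors through $T^n\D$
equals $Tx$ for some $x\colon X\to Y$ that factors through $T^{n-1}\D$.
\end{itemize}
Then $\Z/\D$ is right triangulated. If also $\Z=\mu^{-1}(\Z;\D)$ and $T$ is full
on $\Z$, then $\Z/\D$ is triangulated.
\end{LZ}

We prove it in the following form, which lists only what the proof uses. The
standing assumptions of \cite{LZ} that $\C$ is Krull--Schmidt and that
subcategories are closed under summands are not needed.

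\begin{main}
Assume the following.
\begin{itemize}
\item[\rm(H1)] $\Z$ is extension-closed.
\item[\rm(H2)] For each $A\in\Z$ there is a chosen triangle
\begin{equation}\label{chosen}
A\xr{\alpha_A}D_A\xr{\beta_A}\sigma A\xr{\gamma_A}TA
\end{equation}
with $\alpha_A$ a left $\D$-approximation and $\sigma A\in\Z$.
\item[\rm(H3)] If $x$ is a morphism of $\Z$ and $Tx$ factors through $TD$ for some
$D\in\D$, then $\bar x=0$.
\end{itemize}
Then:
\begin{itemize}
\item[\rm(a)] $\Z/\D$ is right triangulated, with the shift $\sigma$ and the
triangles defined in Section~\ref{s:structure}.
\item[\rm(b)] Suppose also that each $\beta_A$ is a right $\D$-approximation, that
$T$ is full on $\Z$, and that each object of $\Z$ is a cone of a left
$\D$-approximation of an object of $\Z$. Then $\sigma$ is an equivalence, so
$\Z/\D$ is triangulated.
\end{itemize}
\end{main}

The shift and the triangles are those of \cite{LZ}. Section~\ref{s:LZ} checks that
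the hypotheses of Liu and Zhu imply ours.

\subsection*{Previous proofs}

The construction goes back to Happel \cite{H}. For triangulated $\C$, the theorem
unifies results of Iyama--Yoshino \cite{IY} and J{\o}rgensen \cite{J}.
Liu and Zhu give three separate octahedral arguments, for TR2, TR3 and TR5.
The argument for TR3 is carried out on shifted triangles, and its output is then
desuspended entry by entry. For the equivalence they construct a quasi-inverse
of $\sigma$.

The most economical treatment of the right triangulated statement that we know is
Z.-W. Li's \cite[Section 3]{Li}, in his more general setting of partial right
triangulated categories. He builds a special triangle on each morphism and rotates
it. He then proves that every standard triangle is isomorphic to a special one, by
constructing maps in both directions and showing that both composites are
invertible in the quotient. Similar comparison arguments occur in Lin--Wang
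\cite{LW} and Zhou--Zhu \cite{ZZ}. For triangulated $\C$, Xu--Zhou--Ouyang
\cite{XZO} make the comparison with homotopy cartesian squares.

For extriangulated categories there are versions due to Nakaoka--Palu
\cite[Corollary 7.4]{NP}, Zhou--Zhu \cite[Theorem 3.15]{ZZ}, Tattar \cite{Ta} and
Iitsuka \cite{Ii}. This theory covers the case of triangulated $\C$. It does not
apply directly to the full theorem: by \cite{Ta}, a right triangulated category
has its natural extriangulated structure exactly when $T$ is fully faithful with
extension-closed image, which is not assumed here.

\subsection*{What is new}

Our contribution is the proof. Its main point is that the rotation of an
\emph{arbitrary} standard triangle is a face of an explicit octahedron, obtained
by using triangle \eqref{tw} below as the third input to TR5. Thus
Lemma~\ref{descent}, which is needed for TR5 anyway, also proves TR2 and TR3.
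This removes the second class of triangles, the comparison argument and the
desuspension of octahedra, and it needs no homotopy cartesian squares.
In addition, the single identity \eqref{rule} gives the functoriality of $\sigma$
and every commutative square involving $\sigma$ in the axioms. We also show
directly that $\sigma$ is fully faithful and dense, without a quasi-inverse.

Several ingredients are known, and we prove all of them. Lemma~\ref{basic} is
standard. Lemma~\ref{cancel} and the faithfulness argument in Section~\ref{s:LZ}
follow \cite[Lemmas 3.3 and 2.11]{LZ}. The descent of octahedra and the argument
for TR4 appear in some form in the direct proofs above. The factorization
\eqref{factor} is the one used by Li, and part (a) as a statement is a close
variant of his theorem. We quote only the four lemma, the five lemma and Yoneda's
lemma.

\section{Standard facts}

\begin{lemma}\label{basic}
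The following hold in any category satisfying {\rm TR0--TR4}.
\begin{itemize}
\item[\rm(i)] For a triangle $(f,g,h)$, each functor $\operatorname{Hom}(-,X)$
takes $A\xr{f}B\xr{g}C\xr{h}TA\xr{Tf}TB$ to an exact sequence.
\item[\rm(ii)] Two triangles with the same first map are isomorphic by an
isomorphism $(1,1,c)$.
\item[\rm(iii)] The direct sum of two triangles is a triangle.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By TR3 it suffices to prove exactness at $B$. Applying TR4 to $(1,f)$, with
source $A\xr{1}A\to0\to TA$, gives $gf=0$. If $xf=0$, applying TR4 to $(0,x)$, with
target $0\to X\xr{1}X\to0$, factors $x$ through $g$.

(ii), (iii) A morphism $(1,1,c)$ between two sequences with the property in (i) is
invertible, by the five lemma and Yoneda's lemma. In (ii), TR4 supplies such a
morphism. In (iii), take a triangle on the direct sum of the two first maps.
By TR4 the inclusions extend to morphisms from the two given triangles to this one,
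and together they form a morphism $(1,1,c)$ from the direct sum.
\end{proof}

\section{The shift and the triangles of $\Z/\D$}\label{s:structure}

Assume (H1)--(H3). An \emph{inflation} is a $\D$-monic morphism of $\Z$ whose cone
lies in $\Z$. A triangle is \emph{admissible} if its first map is an inflation.
For example, \eqref{chosen} is admissible.

\begin{lemma}\label{cancel}
Let $X,A\in\Z$ and $x\colon X\to\sigma A$. If $\gamma_Ax=0$, then $\bar x=0$.
\end{lemma}

\begin{proof}
Apply TR4 to $(x,0)$, with source $X\to0\to TX\xr{-1}TX$ and target
$(\gamma_A,-T\alpha_A,-T\beta_A)$. It shows that $Tx$ factors through $T\beta_A$.
Now use (H3).
\end{proof}

For $X,A\in\Z$, say that $\varphi\colon X\to TA$ \emph{lifts} if
$\varphi=\gamma_Ay$ for some $y$, and then put
\[
\varphi^\sharp=\bar y\colon X\to\sigma A.
\]
By Lemma~\ref{cancel} this is well defined and additive in $\varphi$.

If $(f,g,h)$ is admissible and $a\colon A\to A'$ is a morphism of $\Z$, then
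$Ta\circ h$ lifts. Indeed $\alpha_{A'}a=bf$ for some $b$, and TR4 gives $c$ with
$\gamma_{A'}c=Ta\circ h$. In particular $h$ and $Ta\circ\gamma_A$ lift. Define
\[
\sigma\bar a=(Ta\circ\gamma_A)^\sharp .
\]
The right side is additive in $a$. It vanishes if $\bar a=0$, since then $a$ factors
through $\alpha_A$, and $T\alpha_A\circ\gamma_A=0$. So it depends only on $\bar a$.

If $\varphi=\gamma_Ay$ and $Ta\circ\gamma_A=\gamma_{A'}a'$, then
$Ta\circ\varphi\circ x=\gamma_{A'}a'yx$ for every $x\colon X'\to X$ in $\Z$. Hence
\begin{equation}\label{rule}
(Ta\circ\varphi\circ x)^\sharp=\sigma\bar a\circ\varphi^\sharp\circ\bar x .
\end{equation}
Taking $\varphi=Tb\circ\gamma_B$ for $b\colon B\to A$, and $x=1$, gives
$\sigma(\bar a\bar b)=\sigma\bar a\circ\sigma\bar b$. Also
$\sigma1_A=\gamma_A^\sharp=1$. Thus $\sigma$ is an additive endofunctor of $\Z/\D$.

The \emph{standard triangle} of an admissible triangle $(f,g,h)$ is
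\[
A\xr{\bar f}B\xr{\bar g}C\xr{h^\sharp}\sigma A .
\]
The \emph{triangles} of $\Z/\D$ are the sequences isomorphic to standard triangles.

Liu and Zhu define $\sigma\bar a$ and the last map of a standard triangle as the
classes of third components of morphisms into the triangles \eqref{chosen}.
Those components are lifts of $Ta\circ\gamma_A$ and of $h$ respectively, so the
definitions agree.

\section{Proof of Theorem A}

\begin{lemma}[Octahedra descend]\label{descent}
In {\rm TR5} for $\C$, suppose that $u$ and $v$ are inflations. Then all four
triangles are admissible, and their standard triangles satisfy the conclusion of
{\rm TR5} in $\Z/\D$.
\end{lemma}

\begin{proof}
Write $A\xr{u}B\xr{v}C$, and let $U,V,W$ be the cones of $u,v,w$. The fourth
triangle $U\xr{l}W\xr{m}V\to TU$ gives $W\in\Z$ by (H1). The composite $w=vu$ is
$\D$-monic. For $D\in\D$, equations \eqref{oct} give a commutative diagram with
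exact rows
\[
\begin{CD}
\C(TA,D)@>>>\C(W,D)@>>>\C(C,D)@>>>\C(A,D)\\
@| @VV{l^*}V @VV{v^*}V @|\\
\C(TA,D)@>>>\C(U,D)@>>>\C(B,D)@>>>\C(A,D).
\end{CD}
\]
Since $v^*$ is onto, so is $l^*$, by the four lemma. Thus $w$ and $l$ are
inflations. The first two equations of \eqref{oct} pass to the quotient, and
\eqref{rule} gives the rest:
\[
(w'')^\sharp\,\bar l=(u'')^\sharp,\qquad
(v'')^\sharp\,\bar m=\sigma\bar u\circ(w'')^\sharp,\qquad
(Tu'\circ v'')^\sharp=\sigma\overline{u'}\circ(v'')^\sharp.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part {\rm(a)}]
TR0 holds by definition, and TR1 holds because $0\to A\xr{1}A\to0$ is admissible.
It suffices to check TR3 and TR4 on standard triangles.

\medskip\noindent\textbf{TR2.}
For $f\colon A\to B$ in $\Z$, let $f^+=\mat{\alpha_A\\ f}$ be the composite
\begin{equation}\label{factor}
A\xr{\;u=\mat{1\\ f}\;}A\oplus B\xr{\;v=\alpha_A\oplus1\;}D_A\oplus B .
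\end{equation}
Both factors are $\D$-monic. With $\iota\colon A\to A\oplus B$ the inclusion,
Lemma~\ref{basic}(iii) gives triangles
\begin{gather}
A\xr{u}A\oplus B\xr{(-f,\;1)}B\xr{0}TA,\label{tu}\\
A\oplus B\xr{v}D_A\oplus B\xr{(\beta_A,\;0)}\sigma A
   \xr{T\iota\circ\gamma_A}T(A\oplus B).\label{tv}
\end{gather}
Indeed, up to isomorphism they arise by adding $0\to B\xr{1}B\to0$ to
$A\xr{1}A\to0\to TA$ and to \eqref{chosen}. So $u$ and $v$ are inflations, and by
Lemma~\ref{descent} so is $f^+$. Since $D_A$ is zero in $\Z/\D$, a standard
triangle on $f^+$ is isomorphic to a sequence beginning with $\bar f$.

\medskip\noindent\textbf{TR3.}
Let $(f,g,h)$ be admissible, and write $\alpha_A=nf$. Then
\begin{equation}\label{tw}
A\xr{f^+}D_A\oplus B\xr{\mat{1&-n\\0&g}}D_A\oplus C\xr{(0,\;h)}TA
\end{equation}
is a triangle, because the automorphism $\mat{1&-n\\0&1}$ of $D_A\oplus B$
identifies it with the direct sum of $0\to D_A\xr{1}D_A\to0$ and $(f,g,h)$.
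Lemma~\ref{descent}, applied to \eqref{tu}, \eqref{tv} and \eqref{tw}, gives an
admissible triangle
\[
B\xr{l}D_A\oplus C\xr{m}\sigma A\xr{-Tf\circ\gamma_A}TB .
\]
The first equation of \eqref{oct}, restricted to $B$, says $l=\mat{-n\\ g}$.
The last, projected to $TA$, says $\gamma_Am=(0,h)$. So the standard triangle,
with the zero summand $D_A$ deleted, is $(\bar g,h^\sharp,-\sigma\bar f)$.

\medskip\noindent\textbf{TR4.}
Let $(f,g,h)$ and $(f',g',h')$ be admissible, and suppose
$\overline{bf}=\overline{f'a}$. As $f$ is $\D$-monic, $f'a-bf=sf$ for some $s$ with
$\bar s=0$. TR4 in $\C$, applied to $(a,b+s)$, gives $c$ with $cg=g'(b+s)$ and
$h'c=Ta\circ h$. Then $\overline{cg}=\overline{g'b}$, and
$(h')^\sharp\,\bar c=\sigma\bar a\circ h^\sharp$ by \eqref{rule}.

\medskip\noindent\textbf{TR5.}
We have proved TR0--TR4, so Lemma~\ref{basic}(ii) holds in $\Z/\D$. It therefore
suffices to verify TR5 for one composable pair in each isomorphism class, and for
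one choice of its three triangles. Given $A\xr{a}B\xr{b}C$ in $\Z$, put
$B'=D_A\oplus B$ and let $p\colon B'\to B$ be the projection. In $\Z/\D$, the
projections onto $B$ and $C$ identify the pair of inflations
\[
A\xr{a^+}B'\xr{(bp)^+}D_{B'}\oplus C
\]
with $(\bar a,\bar b)$. Apply Lemma~\ref{descent} to this pair.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
Since $\beta_B$ is a right $\D$-approximation and $\gamma_B\beta_B=0$, the map
$\gamma_B$ annihilates every morphism to $\sigma B$ that factors through $\D$.

\emph{Faithful.} Let $f\colon A\to B$ satisfy $\sigma\bar f=0$. Then
$Tf\circ\gamma_A=0$, so $Tf$ factors through $T\alpha_A$ by Lemma~\ref{basic}(i).
Hence $\bar f=0$ by (H3).

\emph{Full.} Let $x\colon\sigma A\to\sigma B$. Then $\gamma_Bx\beta_A=0$, so
$\gamma_Bx=t\gamma_A$ for some $t\colon TA\to TB$ by Lemma~\ref{basic}(i).
As $T$ is full on $\Z$, we have $t=Tf$ for some $f$, and so $\bar x=\sigma\bar f$.

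\emph{Dense.} Each $Y\in\Z$ lies in an admissible triangle $A\to D\to Y\to TA$ with
$D\in\D$. In $\Z/\D$, both $Y$ and $\sigma A$ are then cones of $A\to0$. So
$Y\cong\sigma A$ by Lemma~\ref{basic}(ii).
\end{proof}

Some definitions of a triangulated category also require the converse of TR3.
It follows formally. Suppose that $(g,h,-\sigma f)$ is a triangle of $\Z/\D$, and
choose a triangle $(f,g_1,h_1)$. By TR3 and Lemma~\ref{basic}(ii),
$(-\sigma f,-\sigma g,-\sigma h)$ and $(-\sigma f,-\sigma g_1,-\sigma h_1)$ are
isomorphic. Since $\sigma$ is fully faithful, so are $(f,g,h)$ and $(f,g_1,h_1)$.

\section{Deduction of the Liu--Zhu theorem}\label{s:LZ}

Assume the hypotheses of Liu and Zhu. Condition (H1) is one of them.
The equality $\Z=\mu(\Z;\D)$ gives (H2) with each $\beta_A$ a right
$\D$-approximation; for $A\in\D$ use $A\xr{1}A\to0\to TA$.

For (H3), let $x\colon A\to B$ be such that $Tx$ factors through $T\D$. By (F) with
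$n=1$, we have $Tx=Tx'$ for some $x'$ with $\overline{x'}=0$. Put $y=x-x'$. The split
triangle
\[
B\xr{j}B\oplus TA\longrightarrow TA\xr{0}TB
\]
has last map $-Ty$. By (R), there is a triangle whose first two maps are $y$ and
$j$. So $jy=0$, whence $y=0$ and $\bar x=0$. Theorem A(a) now shows that $\Z/\D$ is
right triangulated.

Finally, if $\Z=\mu^{-1}(\Z;\D)$, then each $Y\in\Z$ is a cone of a left
$\D$-approximation of an object of $\Z$; for $Y\in\D$ use $0\to Y$. If moreover $T$
is full on $\Z$, Theorem A(b) shows that $\Z/\D$ is triangulated. \qed

\medskip
When $\C$ is triangulated, (H3) and the fullness of $T$ are automatic. So $\Z/\D$ is
triangulated for every $\D$-mutation pair $(\Z,\Z)$ with $\Z$ extension-closed.
This is the common generalization of the constructions of Iyama--Yoshino and
J{\o}rgensen.

\end{document}
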